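\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Brody's stability theorem in several variables]
{The failure of Brody's stability theorem for holomorphic maps in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 14J70, 32H30}
\keywords{Intermediate hyperbolicity; deformations; Fermat hypersurfaces; generalized Wronskians.}

\begin{abstract}
By a theorem of Brody, the absence of entire curves in a compact complex manifold persists under small deformations. We show that the absence of nondegenerate holomorphic maps from $\C^p$ does not, in any dimension $n$ and for any $2\leq p\leq n-1$. The counterexamples are pencils of smooth hypersurfaces in $\bP^{n+1}$. They also show that divisorial hyperbolicity is not an open condition in any dimension $n\geq 3$. More generally, every projective manifold embeds into arbitrarily small deformations of a manifold which receives only entire maps of rank at most one.
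\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$. A holomorphic map $\C^p\to X$ is \emph{nondegenerate} if its differential is injective at some point, and $X$ is \emph{$p$-Brody hyperbolic} if there is no such map. For $p=1$, Brody \cite{Bro} proved that this condition is equivalent to Kobayashi hyperbolicity and that it is stable under small deformations of $X$. Stability turns a single hyperbolic manifold into an open set of them. It also shows that the hyperbolic hypersurfaces provided by the almost everywhere theorem of Guo, Hou and Xie \cite{GHX} lie in an open dense set of hyperbolic ones. This paper is about the corresponding question in several variables.

\begin{problem}\label{pb:main}
Let $(X_t)_{t\in\Delta}$ be a smooth family of compact complex manifolds over a disc, and let $2\leq p\leq n-1$. If $X_0$ is $p$-Brody hyperbolic, is $X_t$ also $p$-Brody hyperbolic for small $t$?
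\end{problem}

Brody's argument gives no information here, because the rank may drop in a limit of rescaled maps. One way to control such limits is to restrict the growth. Marouani and Popovici \cite{MP} call $X$ \emph{divisorially hyperbolic} if it receives no nondegenerate map from $\C^{n-1}$ of subexponential growth (see Definition \ref{def:growth}). The version of this notion for arbitrary $p$, together with its deformations, is studied in \cite{Cyc}, and $(n-1)$-Brody hyperbolicity of complements is studied in \cite{MHJM}. To our knowledge stability has not been decided, with or without the growth condition.

We show that it fails in both cases. Our general result says that no projective manifold can be kept out of the nearby fibres.

\begin{theorem}\label{thm:gen}
Let $Y$ be a projective manifold of dimension at least $2$. There is a smooth family $(X_t)_{t\in\Delta}$ of projective manifolds with ample canonical bundle such that
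\begin{enumerate}
\item[(i)] the image of every nonconstant meromorphic map $\C^m\dashrightarrow X_0$, $m\geq1$, lies in a rational curve;
\item[(ii)] $Y$ embeds into $X_t$ for every $t\neq0$.
\end{enumerate}
\end{theorem}

If $Y$ is an abelian variety of dimension $p$, the nearby fibres receive periodic immersions of $\C^p$. So stability cannot be restored by considering only maps with bounded derivative, or only maps of maximal volume growth among these.

The manifolds in Theorem \ref{thm:gen} have large dimension. Our main application of the same degeneration answers Problem \ref{pb:main} for every pair $(p,n)$, by explicit equations. For a form $P$ of degree $d$ in $n$ variables, consider the pencil
\begin{equation}\label{eq:pencil}
X_t=\big\{x_0^d+x_{n+1}^d+P(x_1,\dots,x_n)+t\,x_0x_1^{d-1}=0\big\}\subset\bP^{n+1}.
\end{equation}

\begin{theorem}\label{thm:hyp}
Let $2\leq p\leq n-1$. Assume one of the following:
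\begin{enumerate}
\item[(a)] $p>n/2$, $d>(n+2)(n-p+1)$ and $P=x_1^d+\dots+x_n^d$;
\item[(b)] $d\geq4n^2$ and $P$ is the sum of the $d$-th powers of $2n-1$ general linear forms.
\end{enumerate}
Then $X_t$ is smooth for small $t$, and every meromorphic map $\C^m\dashrightarrow X_0$ has rank less than $p$. For every $t\neq0$, the hypersurface $X_t$ contains $\C^{n-1}$ as a locally closed algebraic subvariety.
\end{theorem}

In case (b) the largest rank of an entire map jumps from $1$ to $n-1$. No larger jump can occur among manifolds of general type: rank $0$ is stable by Brody's theorem, and rank $n$ is excluded by Kobayashi and Ochiai \cite{KO}. Since $X_0$ is the only $p$-Brody hyperbolic member of \eqref{eq:pencil}, the property does not even pass from a smooth special fibre to a very general one.

\begin{corollary}\label{cor:div}
For $n\geq3$ and $d\geq2n+5$, the Fermat hypersurface of degree $d$ in $\bP^{n+1}$ is divisorially hyperbolic and is a limit of smooth hypersurfaces which are not.
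\end{corollary}

The proofs have two ingredients, both classical. The first is the degeneration of a projective variety to the cone over a hyperplane section (see \cite{Pin}). The section may be hyperbolic even if the variety is rational, and then entire maps to the cone stay in its rulings. What we add is to carry out this degeneration inside a smooth family whose central fibre has no other maps of high rank. The second ingredient, which controls the central fibre of \eqref{eq:pencil}, is the Wronskian method for Fermat equations. It is due to Fujimoto \cite{Fu74} and Green \cite{Gre}. The improvement with the rank goes back to \cite{Fu85}; see also Etesse \cite{Ete}. The parameter count in case (b) is adapted from Shiffman and Zaidenberg \cite{SZ}.

Our results do not cover the case $p=n$. Nor do they concern hyperbolicity with respect to the intrinsic measures of Eisenman (see \cite{GW}), since our central fibres contain ruled subvarieties. We leave the following open.

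\begin{problem}
Let $2\leq p\leq n-1$. Is the existence of a uniform positive lower bound for the Eisenman $p$-norm stable under small deformations?
\end{problem}

The paper is organized as follows. The degeneration to a cone is described in \S\ref{S:cones}. In \S\ref{S:wr} we prove the estimate for Fermat equations in the form that we need. Theorem \ref{thm:gen} is proved in \S\ref{S:gen}, and Theorem \ref{thm:hyp} and Corollary \ref{cor:div} in \S\ref{S:hyp}.

\section{Degenerations to cones}\label{S:cones}

The rank of a meromorphic map is the rank of its differential at a general point. A projective variety is called hyperbolic if it contains no nonconstant entire curve.

Let $Y\subset\bP^N$ be the common zero set of forms $F_1,\dots,F_c$ of positive degree. Write $x'=(x_1,\dots,x_N)$ and put
\begin{equation}\label{eq:sweep}
Y_t=\{[x_0:x']\ :\ F_i(tx_0,x')=0\text{ for all }i\}.
\end{equation}
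For $t\neq0$, the set $Y_t$ is the image of $Y$ under a projective transformation. The set $Y_0$ is the cone with vertex $[1:0:\dots:0]$ over $W=Y\cap\{x_0=0\}$.

\begin{lemma}\label{lem:cone}
A meromorphic map from $\C^m$ to a hyperbolic projective variety is constant. If $W$ is hyperbolic, the image of a meromorphic map $\C^m\dashrightarrow Y_0$ lies in a ruling of $Y_0$.
\end{lemma}

\begin{proof}
Fix a point at which the map is holomorphic. Since the target is projective, the restriction of the map to any line through this point extends to an entire curve. This gives the first assertion. For the second, either the image is the vertex, or we apply the first assertion to the composition with the projection $Y_0\dashrightarrow W$.
\end{proof}

The pencil \eqref{eq:pencil} contains such a degeneration. Fix $\zeta$ with $\zeta^d=-1$. The hyperplane $x_{n+1}=\zeta x_0$ cuts $X_t$ along
\[
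Y_t=\{P(x_1,\dots,x_n)+t\,x_0x_1^{d-1}=0\}\subset\bP^n .
\]
For $t\neq0$ this equation can be solved for $x_0$ in the chart $x_1=1$.

\begin{lemma}\label{lem:graph}
Let $t\neq0$, and for $w=(w_2,\dots,w_n)$ put $h(w)=-P(1,w)/t$. Then
\begin{equation}\label{eq:graph}
\varphi_t(w)=[h(w):1:w_2:\dots:w_n:\zeta h(w)]
\end{equation}
is a closed embedding of $\C^{n-1}$ into $X_t\cap\{x_1\neq0\}$.
\end{lemma}

\begin{proof}
We have $h^d+(\zeta h)^d=0$ and $P(1,w)+th=0$, so $\varphi_t$ takes values in $X_t$. In the chart $x_1=1$ it parametrizes the graph of a polynomial map.
\end{proof}

\section{Wronskians and degeneracy of solutions of Fermat equations}\label{S:wr}

The results of this section are essentially known \cite{Fu74,Gre,Fu85,Ete}. We include proofs in order to have the precise constants.

A meromorphic map $g:\C^m\dashrightarrow\bP^q$ can be written $[g_0:\dots:g_q]$, where the $g_j$ are entire and their common zero set has codimension at least $2$. Put $\|g\|=\max_j|g_j|$, and let $T(r)$ be the mean of $\log\|g\|$ on the sphere of radius $r$. If $T(r)=O(\log r)$ along a sequence $r\to\infty$, then $g$ is rational.

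We use the lemma on the logarithmic derivative \cite{Vit} in its usual iterated form. If $\phi\not\equiv0$ is meromorphic on $\C^m$, with characteristic $T_\phi$, then for each multi-index $\alpha$ the mean of $\log^+|\partial^\alpha\phi/\phi|$ on the sphere of radius $r$ is
\[
O\big(\log^+T_\phi(r)+\log r\big)
\]
as $r\to\infty$ outside a set of finite measure.

\begin{proposition}\label{prop:wr}
Let $g=[g_0:\dots:g_q]:\C^m\dashrightarrow\bP^q$ have rank $s\geq1$. Suppose that $g_0^d+\dots+g_q^d=0$ and that $g_1^d,\dots,g_q^d$ are linearly independent over $\C$. Then
\[
d\leq(q+1)(q-s).
\]
\end{proposition}

\begin{proof}
Replace $g(z)$ by $g(e^{z_1},\dots,e^{z_m})$. The hypotheses are preserved. The new map is nonconstant and invariant under $(2\pi i\Z)^m$, so it is not rational. Put $\kappa=q-s$ and suppose that $d>(q+1)\kappa$.

Let $y_j=g_j^d$ and $y=(y_1,\dots,y_q)$. None of $y_0,\dots,y_q$ vanishes identically. Let $\cV_k$ be the span of the vectors $\partial^\alpha y$, $|\alpha|\leq k$, over the field of meromorphic functions. The map $[y_1:\dots:y_q]$ has rank $s$, so $\dim\cV_1=s+1$.

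If $\cV_k=\cV_{k+1}$, then all derivatives of $y$ lie in $\cV_k$. At a general point, the Taylor coefficients of $y$ then span a space of dimension at most $\dim\cV_k$, and linear independence forces $\dim\cV_k=q$. So the dimensions increase strictly until they reach $q$, and $\dim\cV_\kappa=q$.

Choose multi-indices $\alpha_1,\dots,\alpha_q$ of length at most $\kappa$ such that, for each $k$, the vectors $\partial^{\alpha_l}y$ with $|\alpha_l|\leq k$ form a basis of $\cV_k$. For $0\leq i\leq q$ put
\[
W_i=\det\big(\partial^{\alpha_l}y_j\big)_{1\leq l\leq q,\ j\neq i},
\qquad
L_i=\frac{W_i}{\prod_{j\neq i}y_j}.
\]
Since $\sum_jy_j=0$, we have $W_i=\pm W_0\not\equiv0$.

For a meromorphic function $\phi$, the difference $\partial^\alpha(\phi y)-\phi\,\partial^\alpha y$ lies in $\cV_{|\alpha|-1}$, where $\cV_{-1}=0$. Hence multiplying all the $y_j$ by $\phi$ multiplies $W_i$ by $\phi^q$ and does not change $L_i$. Taking $\phi=1/y_0$, we see that $L_i$ is a polynomial in the functions $\partial^\alpha\phi_j/\phi_j$, where $\phi_j=y_j/y_0$. Note that $T_{\phi_j}\leq dT+O(1)$.

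The column of $y_j$ in $W_i$ is divisible by $g_j^{d-\kappa}$. Therefore the function
\[
\Theta=\frac{W_0}{\prod_{j=0}^qg_j^{d-\kappa}}
=\pm L_i\,g_i^{-d}\prod_{j=0}^qg_j^\kappa
\]
is holomorphic wherever some $g_i$ is nonzero, and so it is entire. At a general point, choose $i$ with $|g_i|=\|g\|$. This gives
\[
\log|\Theta|+\big(d-(q+1)\kappa\big)\log\|g\|\leq\sum_{i=0}^q\log^+|L_i|.
\]
The spherical means of $\log|\Theta|$ are nondecreasing, hence bounded below for $r\geq1$. Taking means, we obtain $T(r)=O(\log^+T(r)+\log r)$ outside a set of finite measure. Thus $g$ is rational, a contradiction.
\end{proof}

\begin{corollary}[Fujimoto, Green]\label{cor:classes}
Let $g_1,\dots,g_k$ be entire functions on $\C^m$ with $\sum_jg_j^d=0$, where $k\geq3$ and $d>k(k-2)$. Group the nonzero $g_j$ into classes of proportional functions. Then $\sum_{j\in I}g_j^d=0$ for each class $I$.
\end{corollary}

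\begin{proof}
Choose one function in each class. It suffices to show that their $d$-th powers are linearly independent. No two of these powers are proportional, so a relation with minimal support has $q+1\geq3$ terms. Absorbing its coefficients into the functions, we obtain a nonconstant map to which Proposition \ref{prop:wr} applies. Hence $d\leq q^2-1\leq k(k-2)$, which is excluded.
\end{proof}

\section{Prescribed subvarieties of the nearby fibres}\label{S:gen}

We realize the degeneration \eqref{eq:sweep} as one fibre of a morphism to a hyperbolic manifold. The following standard count makes all the other fibres finite. Let $S_e$ be the space of forms of degree $e$ on $\bP^N$.

\begin{lemma}\label{lem:finite}
Let $c\geq N$. The tuples $(f_1,\dots,f_c)\in S_e^c$ with infinitely many common zeros form a subset of codimension at least $e+1$.
\end{lemma}

\begin{proof}
For such a tuple there is $k\leq N$ such that $f_k$ vanishes on a positive-dimensional irreducible component $Z$ of $\{f_1=\dots=f_{k-1}=0\}$. Otherwise the dimension would drop at each of the first $N$ steps. Take two linear forms whose ratio is nonconstant on $Z$. The $e+1$ monomials of degree $e$ in these forms are linearly independent on $Z$. So, given $f_1,\dots,f_{k-1}$, the form $f_k$ lies in a finite union of linear subspaces of codimension at least $e+1$.
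\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Brotbek's theorem \cite{Brt}, if $A$ is an ample line bundle on a projective manifold, a general member of $|A^k|$ is hyperbolic for all large $k$. We may therefore embed $Y$ into some $\bP^N$ so that $W=Y\cap\{x_0=0\}$ is hyperbolic.

Choose $c\geq N$ forms $F_1,\dots,F_c$ of the same degree $e$ with common zero set $Y$, and put $\mu=c+N$. Replacing the $F_i$ by powers, we may assume $e\geq\mu$. Let $M$ be a product of $\mu$ curves of genus $2$; it is hyperbolic. Fix a very ample line bundle $L$ on $M$, a point $o\in M$, and a section $a\in H^0(M,L)$ with $a(o)\neq0$. Let
\[
V=S_e\otimes H^0(M,L\otimes\mathfrak m_o).
\]
For $G=(G_1,\dots,G_c)\in V^c$, define $X_t\subset\bP^N\times M$ by the equations
\begin{equation}\label{eq:ci}
F_i(tx_0,x')\,a+G_i=0,\qquad 1\leq i\leq c.
\end{equation}
As a set, the fibre of $X_t\to M$ over $o$ is the variety $Y_t$ of \eqref{eq:sweep}. We claim that, for general $G$, the equations of $X_0$ have independent differentials along $X_0$, and all other fibres of $X_0\to M$ are finite.

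Let $b\in M\setminus\{o\}$. Restricting the equations of $X_0$ to $\bP^N\times\{b\}$ defines a surjective affine map $V^c\to S_e^c$. By Lemma \ref{lem:finite}, the $G$ for which the fibre over $b$ is infinite form a set of codimension at least $e+1>\dim M$. So for general $G$ all these fibres are finite. The same surjectivity shows that the equations cut out a submanifold of $V^c\times\bP^N\times(M\setminus\{o\})$ transversally. By generic smoothness, for general $G$ they cut out $X_0$ transversally over $M\setminus\{o\}$.

At a point $(x,o)\in X_0$ we have $F_i(0,x')=0$ for all $i$. The derivative of \eqref{eq:ci} in the direction of $M$ is therefore the $c\times\mu$ matrix $\big(d_MG_i(x,o)\big)$. For fixed $x$, this matrix depends linearly and surjectively on $G$, because $L$ is very ample. Matrices of rank less than $c$ have codimension $\mu-c+1=N+1$. So for general $G$ the rank is $c$ for every $x\in\bP^N$. This proves the claim.

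Fix such a $G$. By properness, the $X_t$ form a smooth family over a small disc around $0$. They are complete intersections of ample divisors and have dimension $2N$, so they are connected. Their canonical bundle is the restriction of
\[
\cO(ce-N-1)\boxtimes(K_M\otimes L^c),
\]
which is ample. For $t\neq0$ the manifold $X_t$ contains $Y_t\cong Y$, which proves (ii).

Finally, let $f:\C^m\dashrightarrow X_0$ be a nonconstant meromorphic map. By Lemma \ref{lem:cone} its projection to $M$ is constant. So its image lies in the only infinite fibre, the cone $Y_0$. By Lemma \ref{lem:cone} again, it lies in a ruling. This proves (i).
\end{proof}

\section{The main application: pencils of smooth hypersurfaces}\label{S:hyp}

In view of Lemma \ref{lem:graph}, it remains to study the central fibre of \eqref{eq:pencil}, and then the growth of maps to the other fibres.

\subsection{The Fermat hypersurface}

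\begin{proposition}\label{prop:fermat}
Let $n/2<p\leq n$ and $d>(n+2)(n-p+1)$. Every meromorphic map from $\C^m$ to the Fermat hypersurface of degree $d$ in $\bP^{n+1}$ has rank less than $p$.
\end{proposition}

\begin{proof}
Suppose that $f=[f_0:\dots:f_{n+1}]$ has rank at least $p$. Let $E\subset\C^{n+2}$ be the linear span of the values of $y=(f_0^d,\dots,f_{n+1}^d)$. The map $[y]$ has the same rank as $f$, so
\[
p\leq\dim\bP(E)\leq n.
\]
The space of linear relations among the $f_j^d$ thus has dimension at most $n-p+1$. Like every subspace of $\C^{n+2}$, it has a basis of vectors with minimal support. Since it contains $(1,\dots,1)$, these supports cover all $n+2$ indices. As $n+2>2(n-p+1)$, one of the supports, say $J$, has $q+1\geq3$ elements.

By minimality, the functions $f_j^d$, $j\in J$, satisfy only one relation up to a scalar, and all its coefficients are nonzero. The projection to the coordinates in $J$ therefore maps $\bP(E)$ onto a space $\bP^{q-1}$, with fibres of dimension at most $n-q+1$. Hence the rank $s$ of $[f_j]_{j\in J}$ satisfies $s\geq p-(n-q+1)$, that is,
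\[
q-s\leq n-p+1.
\]
Also $s\geq1$, because $q\geq2$. After absorbing the coefficients of the relation into the $f_j$, Proposition \ref{prop:wr} gives
\[
d\leq(q+1)(q-s)\leq(n+2)(n-p+1),
\]
a contradiction.
\end{proof}

\subsection{Sums of powers of general linear forms}

The Fermat hypersurface contains linear spaces of dimension $\lfloor n/2\rfloor$. To reach $p=2$ we use more summands.

\begin{proposition}\label{prop:waring}
Let $n\geq3$ and $d\geq4n^2$, and let $\ell_1,\dots,\ell_{2n-1}$ be general linear forms in $x_1,\dots,x_n$. The image of every meromorphic map from $\C^m$ to
\[
X_0=\Big\{x_0^d+x_{n+1}^d+\sum_{j=1}^{2n-1}\ell_j^d=0\Big\}
\]
lies in a line.
\end{proposition}

\begin{proof}
The equation has $k=2n+1$ terms, and $d>k(k-2)=4n^2-1$. So Corollary \ref{cor:classes} applies to it.

Let $\Lambda\subset\C^n$ be a two-dimensional subspace. Let $\Sigma_\Lambda\subset(\Lambda^*)^{2n-1}$ be the set of tuples $(\lambda_j)$ such that
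\[
u^d+v^d+\sum_j\lambda_j^d=0
\]
for some $u,v\in\Lambda^*$. By Corollary \ref{cor:classes}, the nonzero forms among $u,v,\lambda_j$ fall into classes of proportional forms, and the $d$-th powers in each class add up to zero. A class with $c$ members depends on $c$ parameters: one for the common direction, and $c-1$ for the scalars, which satisfy one equation. Hence $\dim\Sigma_\Lambda\leq2n+1$, and $\Sigma_\Lambda$ has codimension at least
\[
2(2n-1)-(2n+1)=2n-3.
\]
Restriction of linear forms from $\C^n$ to $\Lambda$ is surjective, and the Grassmannian of the subspaces $\Lambda$ has dimension $2n-4$. So for general $\ell_j$ we have
\begin{equation}\label{eq:general}
(\ell_j|_\Lambda)_j\notin\Sigma_\Lambda\qquad\text{for every }\Lambda.
\end{equation}

Now let $f=[f_0:\dots:f_{n+1}]$ be a meromorphic map to $X_0$, and let $E\subset\C^{n+2}$ be the span of the values of $(f_0,\dots,f_{n+1})$. Apply Corollary \ref{cor:classes} to the functions $f_0$, $f_{n+1}$ and $\ell_j(f)$. The vanishing of such a function, and the proportionality of two of them with a given ratio, are linear conditions. They therefore hold on all of $E$, and it follows that $\bP(E)\subset X_0$.

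Consider the projection $E\to\C^n$ to the coordinates $x_1,\dots,x_n$. If its rank were at least $2$, some two-dimensional subspace of $E$ would map isomorphically onto a subspace $\Lambda$. Then $x_0$ and $x_{n+1}$ would define forms $u,v\in\Lambda^*$, contradicting \eqref{eq:general}. So the rank is at most $1$. The kernel is a linear subspace of $\{x_0^d+x_{n+1}^d=0\}\subset\C^2$, so it has dimension at most $1$. Hence $\dim E\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
The hypersurface $X_0$ is smooth as soon as $\{P=0\}\subset\bP^{n-1}$ is. This is clear in case (a). In case (b) it is an open condition on the $\ell_j$, and it holds when $\ell_j=x_j$ for $j\leq n$ and the other forms are zero. So $X_0$ is smooth, and so is $X_t$ for small $t$. The assertion about maps to $X_0$ follows from Propositions \ref{prop:fermat} and \ref{prop:waring}. The assertion about $t\neq0$ is Lemma \ref{lem:graph}.
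\end{proof}

\subsection{Maps of subexponential growth}

Let $\omega$ be a Hermitian metric on $X$ and let $f:\C^p\to X$ be nondegenerate. Put $\tau=|z|^2$, let $B_r\subset\C^p$ be the ball of radius $r$, and set
\[
V(r)=\frac1{p!}\int_{B_r}f^*\omega^p,\qquad
A(r)=\int_{\partial B_r}|d\tau|_{f^*\omega}\,d\sigma,
\]
where $d\sigma$ is the area measure induced by $f^*\omega$. The following definition is given in \cite{MP} for $p=n-1$.

\begin{definition}\label{def:growth}
The map $f$ has subexponential growth if $A(r)=O(rV(r))$ as $r\to\infty$ and, for every $C>0$,
\[
\limsup_{b\to\infty}\Big(\frac bC-\log\int_0^bV(r)\,dr\Big)=+\infty.
\]
\end{definition}

The algebraic map $\varphi_t$ has finite volume, which is too small for the first condition. We compose it with exponentials.

\begin{lemma}\label{lem:growth}
Let $t\neq0$ and $1\leq p\leq n-1$. The map
\[
f:\C^p\to X_t,\qquad f(z)=\varphi_t(e^{z_1},\dots,e^{z_p},0,\dots,0),
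\]
is an immersion of subexponential growth for the Fubini--Study metric $\omega$.
\end{lemma}

\begin{proof}
The map $f$ is an immersion by Lemma \ref{lem:graph}. So $f^*\omega$ is a K\"ahler metric, and it is invariant under $(2\pi i\Z)^p$. For large $r$, the ball $B_r$ contains at least a constant times $r^p$ disjoint translates of $B_1$ under this group. Hence $V(r)\geq cr^p$ for some $c>0$.

Up to a constant factor, $f^*\omega=dd^cu$, where $u$ is the logarithm of the sum of the squared moduli of the coordinates in \eqref{eq:graph}. One of these coordinates is $1$ and the others are polynomials in the $e^{z_j}$. So $0\leq u\leq C(1+|z|)$. The Chern--Levine--Nirenberg inequality \cite{CLN}, rescaled to the pair $B_r\subset B_{2r}$, gives for $0\leq k\leq p$
\[
\int_{B_r}(dd^cu)^k\wedge(dd^c\tau)^{p-k}
\leq C'r^{2(p-k)}\Big(\sup_{B_{2r}}|u|\Big)^k=O(r^{2p-k}).
\]
For $k=p$ we get $V(r)=O(r^p)$, which implies the second condition of Definition \ref{def:growth}.

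By the divergence theorem, $A(r)$ is the integral over $B_r$ of the Laplacian of $\tau$ for the K\"ahler metric $f^*\omega$. It is thus a constant multiple of $\int_{B_r}dd^c\tau\wedge f^*\omega^{p-1}$. The case $k=p-1$ now gives $A(r)=O(r^{p+1})=O(rV(r))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:div}]
Apply Theorem \ref{thm:hyp}(a) with $p=n-1$; its hypotheses read $n\geq3$ and $d>2n+4$. The Fermat hypersurface $X_0$ receives no nondegenerate map from $\C^{n-1}$, so it is divisorially hyperbolic. By Lemma \ref{lem:growth}, the smooth hypersurfaces $X_t$ with $t\neq0$ small are not.
\end{proof}

\begin{thebibliography}{MHJM}

\bibitem[Bro]{Bro} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem[Brt]{Brt} D. Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math. IH\'ES \textbf{126} (2017), 1--34.

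\bibitem[CLN]{CLN} S. S. Chern, H. Levine and L. Nirenberg, \emph{Intrinsic norms on a complex manifold}, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 119--139.

\bibitem[Cyc]{Cyc} \emph{Geometric properties and deformations of $p$-cyclically hyperbolic compact complex manifolds}, preprint, arXiv:2612.38870.

\bibitem[Ete]{Ete} A. Etesse, \emph{Geometric generalized Wronskians: applications to intermediate hyperbolicity and foliation theory}, Int. Math. Res. Not. (2023).

\bibitem[Fu74]{Fu74} H. Fujimoto, \emph{On meromorphic maps into the complex projective space}, J. Math. Soc. Japan \textbf{26} (1974), 272--288.

\bibitem[Fu85]{Fu85} H. Fujimoto, \emph{Non-integrated defect relation for meromorphic maps of complete K\"ahler manifolds into $\bP^{N_1}(\C)\times\dots\times\bP^{N_k}(\C)$}, Japan. J. Math. \textbf{11} (1985), 233--264.

\bibitem[GW]{GW} I. Graham and H. Wu, \emph{Some remarks on the intrinsic measures of Eisenman}, Trans. Amer. Math. Soc. \textbf{288} (1985), 625--660.

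\bibitem[Gre]{Gre} M. Green, \emph{Some Picard theorems for holomorphic maps to algebraic varieties}, Amer. J. Math. \textbf{97} (1975), 43--75.

\bibitem[GHX]{GHX} B. Guo, L. Hou and S.-Y. Xie, \emph{Kobayashi hyperbolicity conjecture}, preprint, arXiv:2612.13488.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Meromorphic mappings onto compact complex spaces of general type}, Invent. Math. \textbf{31} (1975), 7--16.

\bibitem[MHJM]{MHJM} S. Marouani, F. Haggui, A. Jalled and M. Mhamdi, \emph{Divisorial hyperbolicity of complements of hyperplanes in general position}, preprint, arXiv:2612.05354.

\bibitem[MP]{MP} S. Marouani and D. Popovici, \emph{Balanced hyperbolic and divisorially hyperbolic compact complex manifolds}, Math. Res. Lett. \textbf{30} (2023).

\bibitem[Pin]{Pin} H. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

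\bibitem[SZ]{SZ} B. Shiffman and M. Zaidenberg, \emph{Hyperbolic hypersurfaces in $\bP^n$ of Fermat--Waring type}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2031--2035.

\bibitem[Vit]{Vit} A. Vitter, \emph{The lemma of the logarithmic derivative in several complex variables}, Duke Math. J. \textbf{44} (1977), 89--104.

\end{thebibliography}

\end{document}
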